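\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\define[1]{\textbf{#1}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dist{dist}

\title{Asymptotic Enumeration of Corner Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper determines the asymptotic number of \emph{corner cuts}, the finite subsets of $\N^d$ that a hyperplane separates from all other points of $\N^d$. For every $d\geq2$, the number of corner cuts of size $n$ is asymptotic to $\kappa_d\,(n\log n)^{d-1}$, with $\kappa_d>0$. This closes the gap between the bounds $n^{d-1}\log n$ and $(n\log n)^{d-1}$ obtained by Wagner in 2002. In the plane, it shows that the number of triangular partitions of $n$ is asymptotic to $\frac{4}{\pi^2}\,n\log n$. The proof takes place in the moduli space of cutting hyperplanes, whose regions of a given size we show to have limiting local statistics.
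\end{abstract}
\maketitle

{\setcounter{tocdepth}{1}\footnotesize\tableofcontents}

\section*{Introduction}
Sets of lattice points lying under a hyperplane occur in the study of digital lines, of $k$-sets, of Gr\"obner bases, and lately of Catalan combinatorics. Onn and Sturmfels~\cite{OS} called the finite ones in $\N^d$ \emph{corner cuts}. They showed that those of size $n$ index the reduced Gr\"obner bases of the ideal of $n$ generic points of affine $d$-space. Our purpose is to find how their number $c_d(n)$ grows with $n$, when $d$ is fixed.

The first estimate, in~\cite{OS}, was $c_d(n)=O(n^{2d(d-1)/(d+1)})$. Next, Corteel, R\'emond, Schaeffer and Thomas~\cite{CRST} gave a generating function for the plane case, and proved that $c_2(n)$ has order $n\log n$. Wagner~\cite{Wagner} then treated all dimensions, with bounds that he reports were also found by R\'emond:
$$n^{d-1}\log n\ \ll\ c_d(n)\ \ll\ (n\log n)^{d-1}.$$
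More recently, plane corner cuts were studied by Bergeron and Mazin~\cite{BM} as \emph{triangular partitions}, and Elizalde and Galv\'an~\cite{EG} computed $c_2(n)$ for $n\leq10^5$. To our knowledge, the order of $c_d(n)$ has remained open for every $d\geq3$, and the convergence of $c_2(n)/(n\log n)$ has remained open as well. We settle both questions (see Theorem~\ref{thm_main} and Corollary~\ref{cor_plane}), showing that
$$c_d(n)\sim\kappa_d\,(n\log n)^{d-1},\qquad\text{with}\qquad 0<\kappa_d<\infty\quad\text{and}\quad\kappa_2=\frac4{\pi^2}.$$
These limits are taken along all integers $n$, with no averaging.

Our starting point is the idea of~\cite{BM} to view triangular partitions as the regions of a \emph{moduli space of lines}, divided by one wall for each cell. We use the same picture for hyperplanes, and count the regions of size $n$ by finding their mean inverse volume. Once magnified, the walls near a point are described by a lattice and by the position of the $n$-th cell. The lattice is equidistributed by a theorem of Kleinbock and Weiss~\cite{KW}. The difficulty lies with the $n$-th cell, since it is selected by an exact global count. We show that its limiting law has a density, by comparing slopes that differ by an integer vector. An ergodicity argument then forces this density to be constant.

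Several of our tools have well-known models. Spaces of lattices were applied to related problems by Elkies and McMullen~\cite{EM} and by Marklof~\cite{Marklof}. Turning a line while keeping the number of points below it fixed goes back to Lov\'asz~\cite{Lovasz}. Our ergodicity proof is in the spirit of Ratner's shearing arguments~\cite{Ratner}. The contour integral of Section~\ref{sec_smooth} is in the spirit of Spencer~\cite{Spencer}, and the passage from pair estimates to a density follows the transversality method, as in~\cite{PS}.

We begin by expressing $c_d(n)$ as an integral, and by describing the moduli space locally. We then study the limiting dynamics (Proposition~\ref{prop_ergodic}), prove the estimate for pairs of slopes (Proposition~\ref{prop_pairs}), and conclude with the enumeration.

\section{Corner cuts}\label{sec_cuts}
Let $d=m+1\geq2$ and $\N=\{0,1,2,\ldots\}$. We write the \define{cells} of $\N^d$ as $(x,y)$, with $x\in\N^m$ and $y\in\N$. The $y$-axis is given the index $0$. A nonempty finite set $\lambda$ of cells is a \define{corner cut} if a hyperplane strictly separates it from $\N^d\setminus\lambda$. The normal of this hyperplane may be taken positive, since $\lambda$ is finite. We say that $\alpha\in\R_{>0}^m$ is a \define{slope} of $\lambda$ if
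\begin{equation}\label{eq_slope}
\alpha\cdot x+y<\alpha\cdot x'+y'\qquad\text{for all }(x,y)\in\lambda\text{ and }(x',y')\in\N^d\setminus\lambda.
\end{equation}
The slopes of $\lambda$ form a nonempty open convex set $C_\lambda$, its \define{chamber}.

Call $\alpha$ \define{generic} if $1,\alpha_1,\ldots,\alpha_m$ are linearly independent over $\mathbb Q$. The $n$ cells with the smallest values of $\alpha\cdot x+y$ then form a corner cut $\lambda_n(\alpha)$. Thus the chambers of the corner cuts of size $n$ are disjoint, and they cover all generic slopes.\footnote{For $d=2$, this is the subdivision into intervals used in~\cite{CRST} and~\cite{BM}.} Non-generic slopes form a null set, which we ignore.

The \define{sides} of $\alpha$ are the intercepts of the hyperplane of slope $\alpha$ that cuts a simplex of volume $n$ from the orthant:
$$s_0:=(d!\,n\,\alpha_1\cdots\alpha_m)^{1/d},\qquad s_i:=s_0/\alpha_i\quad(1\leq i\leq m).$$
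We set $M:=s_1\cdots s_m$, so that $s_0M=d!\,n$. Sets of slopes are measured on a logarithmic scale, by $|C|:=\int_Cd^\times\alpha$ with $d^\times\alpha:=\prod_id\alpha_i/\alpha_i$. This measure is invariant under the permutations of the $d$ axes. The numbers $\log s_i$ have sum $\log(d!\,n)$, and $(\log s_i)_{1\leq i\leq m}\mapsto(\log\alpha_i)_i$ has Jacobian $d$ in absolute value. Hence, for any fixed $c>0$,
\begin{equation}\label{eq_region}
\big|\{\alpha\ :\ s_0,\ldots,s_m\geq c\}\big|\sim\frac d{m!}\,(\log n)^m.
\end{equation}

A corner cut is \define{full} if it contains the $d$ unit vectors. Otherwise it lies in a coordinate hyperplane.

\begin{lemma}\label{lem_chamber}
If $\lambda$ is a full corner cut of size $n$, then $s_0,\ldots,s_m\gg1$ on $C_\lambda$, and $|C_\lambda|\gg n^{-m}$. The constants depend only on $d$.
\end{lemma}
\begin{proof}
Let $h_i\geq2$ be the number of cells of $\lambda$ on the $i$-th axis. Take $\alpha\in C_\lambda$, put $\alpha_0=1$, and let $L$ be the maximum of $\alpha\cdot x+y$ on $\lambda$. Then $(h_i-1)\alpha_i\leq L\leq h_i\alpha_i$, so $L/\alpha_i\asymp h_i$. Also $\frac1{d!}\prod_i(L/\alpha_i)\leq n\leq\prod_ih_i$. It follows that $h_0\cdots h_m\asymp n$, that $\alpha_i\asymp h_0/h_i$, and that $s_i\asymp h_i$.

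The closure of $C_\lambda$ is therefore a polytope. It is defined by the weak form of those inequalities~\eqref{eq_slope} whose two cells lie in $\prod_i[0,h_i]$, since this box contains $\lambda$ and the minimal cells of its complement. By Cramer's rule, the coordinates of each vertex have a common denominator at most $m!\,h_1\cdots h_m$. Any $d$ affinely independent vertices thus span a simplex of volume $\gg(h_1\cdots h_m)^{-d}$. Dividing by $\prod_i\alpha_i\asymp h_0^m/(h_1\cdots h_m)$ gives $|C_\lambda|\gg(h_0\cdots h_m)^{-m}$.
\end{proof}

Define the \define{density of chambers} at $\alpha$ to be
$$D_n(\alpha):=\frac1{(d!\,n)^m\,|C_{\lambda_n(\alpha)}|}.$$
Each full corner cut contributes $(d!\,n)^{-m}$ to the integral of $D_n$. Therefore, with $c_1(n)=1$,
\begin{equation}\label{eq_integral}
c_d(n)=(d!\,n)^m\int_{\lambda_n(\alpha)\text{ full}}D_n(\alpha)\,d^\times\alpha+O\big(c_{d-1}(n)\big).
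\end{equation}
By Lemma~\ref{lem_chamber}, the integrand is bounded, and the domain lies in a set of the form~\eqref{eq_region}. Induction on $d$ then recovers Wagner's bound $c_d(n)\ll(n\log n)^{d-1}$. It remains to find the mean of $D_n$.

\section{Moduli space of hyperplanes}\label{sec_moduli}
Following~\cite{BM}, we regard the hyperplane $\alpha\cdot x+y=\beta$ as a point $(\alpha,\beta)$ of a \define{moduli space}. Each cell defines a \define{wall}, which consists of the hyperplanes through that cell. The function
$$N(\alpha,\beta):=\#\{(x,y)\in\N^d\ :\ \alpha\cdot x+y\leq\beta\}$$
is constant on each region between the walls, and the regions where $N=n$ project onto the chambers above. These regions are bounded below by the graph of the \define{level} $\beta(\alpha)$, the $n$-th smallest value of $\alpha\cdot x+y$. The cell at which this value is attained is the \define{pivot}. Attaching a unit cube to each cell, we get
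\begin{equation}\label{eq_volume}
\frac{\beta^d}{d!\prod_i\alpha_i}\leq N(\alpha,\beta)\leq\frac{(\beta+1+\sum_i\alpha_i)^d}{d!\prod_i\alpha_i}\qquad(\beta\geq0),
\end{equation}
and so $1-\sum_{i=0}^m1/s_i\leq\beta(\alpha)/s_0\leq1$.

\subsection{Admissible boxes}
On the logarithmic scale, most slopes have sides of very different lengths. Fix a small $\eta>0$. A box $Q=\prod_i[A_i,2A_i]$, with each $A_i$ a power of $2$, is \define{admissible} for $n$ if the sides of $A=(A_1,\ldots,A_m)$ satisfy
$$s_m\geq n^\eta,\qquad\text{and}\qquad s_{i-1}\geq n^\eta s_i\quad(1\leq i\leq m).$$
In particular $A_i\geq n^\eta$, and $Q$ is a union of unit cubes. On $Q$, each side is within a factor $2$ of its value at $A$.

From now on we fix an admissible box $Q=Q_n$ for each large $n$, and we let $n\to\infty$. We draw $\alpha$ from $Q$ according to the normalized measure $d^\times\alpha$, writing $\Pr$ and $\E$ for probability and expectation. This measure is comparable to the uniform one, and its density varies by a factor $1+o(1)$ on each unit cube. Implied constants may depend on $d$ and $\eta$.

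\subsection{Rescaling}
To see individual cells near the level, we use the coordinates $(u,v)\in\R^m\times\R$ given by
\begin{equation}\label{eq_coordinates}
u_i:=x_i/s_i,\qquad v:=M\big(\alpha\cdot x+y-\beta(\alpha)\big).
\end{equation}
The pivot becomes a point $(p(\alpha),0)$, with $p(\alpha)$ in the simplex $S:=\{u\geq0,\ \sum_iu_i\leq1\}$. The set $\Z^d$ becomes $\Lambda(\alpha)+(p(\alpha),0)$, where
$$\Lambda(\alpha):=\big\{\big(x_1/s_1,\ldots,x_m/s_m,\,M(\alpha\cdot x+y)\big)\ :\ (x,y)\in\Z^d\big\}$$
is a lattice of covolume $1$. The orthant becomes
\begin{equation}\label{eq_orthant}
O_\alpha:=\Big\{(u,v)\ :\ u\geq0,\quad\sum_iu_i\leq\frac{\beta(\alpha)}{s_0}+\frac v{d!\,n}\Big\},
\end{equation}
which tends to the cylinder $S\times\R$.

Let $X$ be the space of lattices of covolume $1$ in $\R^d$, with its invariant probability measure $\mu_X$. We use two known facts about it. The first is Siegel's formula~\cite{Siegel}: the mean number of nonzero lattice vectors in a Borel set $Z$ is $\vol Z$, and the mean number of primitive ones is $\vol Z/\zeta(d)$. The second is~\cite[Theorem 2.2]{KW}, in the following special case.\footnote{See also~\cite[Theorem 1.2]{KM}.} If the numbers $s_1,\ldots,s_m$ are treated as constants and $\alpha$ is uniform in a unit cube, then the law of $\Lambda(\alpha)$ tends to $\mu_X$ as $\min_is_i\to\infty$. On a unit cube of $Q$, the actual sides are constant up to factors $1+O(n^{-\eta})$. We thus have the following.

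\begin{lemma}\label{lem_lattice}
The law of $\Lambda(\alpha)$ converges weakly to $\mu_X$.
\end{lemma}

\subsection{Lattice points in thin regions}
A translate of a lattice is called a \define{grid}.

\begin{lemma}\label{lem_count}
Let $B$ be a convex body symmetric about $0$, and let $\Lambda\in X$ satisfy $\Lambda+\theta B=\R^d$, with $0<\theta\leq1$. Let $Z$ be a Boolean combination of at most $C$ half-spaces, contained in a translate of $CB$. Then every translate of $\Lambda$ has $\vol Z+O_C(\theta\vol B)$ points in $Z$.
\end{lemma}
\begin{proof}
Attach to each grid point $z$ a translate of a fixed fundamental domain contained in $\theta B$. The point contributes to the error only if $z+\theta B$ meets both $Z$ and one of the bounding hyperplanes $H$. Its domain then lies in $H+2\theta B$, and in a fixed translate of $(C+2)B$. This intersection has volume $O_C(\theta\vol B)$, as one sees by mapping $B$ linearly to a body comparable to a ball.
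\end{proof}

Let $\xi$ be one of the linear forms $u_1,\ldots,u_m,\ u_1+\cdots+u_m$ that define the facets of $S$. For $0<\delta\leq1$ and $\tau>0$, consider the body
$$B_\xi(\delta,\tau):=\{(u,v)\ :\ |u|_\infty\leq1,\ |\xi(u)|\leq\delta,\ |v|\leq\tau\},$$
whose volume is $\asymp\delta\tau$. Put $\delta_*:=n^{-\eta/10}$.

\begin{lemma}\label{lem_cover}
Fix $\theta>0$. For large $n$, uniformly in $\delta_*\leq\delta\leq1$ and $\tau>0$,
$$\Pr\big(\Lambda(\alpha)+\theta B_\xi(\delta,\tau)\neq\R^d\big)\ll_\theta\frac1{\delta\tau}.$$
\end{lemma}
\begin{proof}
By the transference theorem~\cite[Chapter XI]{Cassels}, if $\Lambda+B\neq\R^d$ for a symmetric convex body $B$, then the dual lattice has a nonzero vector in $C_dB^\circ$, where $B^\circ$ is the polar body. In our case this vector lies in $Z\times[-C/\tau,C/\tau]$, with $C=C(d,\theta)$. Here $Z\subset\R^m$ is a symmetric convex body of volume $O(1/\delta)$ and radius $O(1/\delta)$, which contains the unit ball.

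The vectors dual to $\Lambda(\alpha)$ are $\big((s_i(a_i-q\alpha_i))_i,\ q/M\big)$, for $(a,q)\in\Z^m\times\Z$. The case $q=0$ is excluded, since $s_i\gg n^\eta$. Restrict $\alpha$ to a unit cube. As $n^{-\eta}/\delta\to0$, we may treat the $s_i$ as constants there, at the cost of doubling $Z$ and $C$. For $q\neq0$, the vector $q\alpha$ is uniform modulo $\Z^m$. Hence a suitable $a$ exists with probability $O(1/(\delta M))$. Finally, there are $O(M/\tau)$ possible nonzero values of $q$.
\end{proof}

\section{Windmills}\label{sec_windmill}
We now describe the limiting model. Let $\Omega:=X\times S$, and let $\nu$ be the product of $\mu_X$ with the uniform probability measure on $S$. To $\omega=(\Lambda,p)\in\Omega$ we associate the point set
$$\Gamma(\omega):=\big(\Lambda+(p,0)\big)\cap(S\times\R).$$
Say that $\Lambda$ is \define{irrational} if its projection to the $u$-space is dense, and if none of its nonzero vectors has $v=0$. Almost all lattices are irrational. For such a lattice and any $\theta>0$, compactness of $\R^d/\Lambda$ gives
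\begin{equation}\label{eq_tall}
\Lambda+\theta\big([-1,1]^m\times[-\tau,\tau]\big)=\R^d\qquad\text{for all large }\tau.
\end{equation}
Hence $\Gamma(\omega)$, when ordered by $v$, is a doubly infinite sequence. Let $L_0$ be its initial segment $\{v\leq0\}$, which ends at $(p,0)$. The \define{successor map} is $T(\Lambda,p):=(\Lambda,p^+)$, where $p^+$ is the $u$-coordinate of the next point.

For $t\in\R^m$, put $U_t(u,v):=(u,v+t\cdot u)$, and suppose that $U_t\Lambda$ is irrational too. Reorder $\Gamma(\omega)$ by $v+t\cdot u$. Exactly one initial segment $L_t$ of the new order satisfies $\#(L_t\setminus L_0)=\#(L_0\setminus L_t)$. Denoting by $p_t$ the $u$-coordinate of its last point, we define the \define{windmill}\footnote{The name is that of Problem 2 of the 2011 International Mathematical Olympiad.} to be
$$W_t(\Lambda,p):=(U_t\Lambda,p_t).$$
The map $W_t$ commutes with $T$, and its inverse is $W_{-t}$. For fixed $\Lambda$, the maps $p\mapsto p^+$ and $p\mapsto p_t$ are bijections of $S$ that are translations on countably many measurable pieces. So they preserve Lebesgue measure, and both $T$ and $W_t$ preserve $\nu$.

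The \define{chamber} of $\omega$ is
$$C(\omega):=\{t\ :\ v+t\cdot u<v'+t\cdot u'\ \text{ for all }(u,v)\in L_0\text{ and }(u',v')\in\Gamma(\omega)\setminus L_0\}.$$
It is a convex neighborhood of $0$. It is bounded, because~\eqref{eq_tall} provides points of $L_0$ and of its complement close to each vertical edge of $S\times\R$. We set
\begin{equation}\label{eq_theta}
D(\omega):=\frac1{\vol C(\omega)},\qquad\text{and}\qquad\vartheta_d:=\int_\Omega D\,d\nu>0.
\end{equation}

\subsection{Passage to the limit}
Put $\omega(\alpha):=(\Lambda(\alpha),p(\alpha))$, and let $\alpha^t$ be the slope with coordinates $\alpha_i\big(1+t_i/(d!\,n)\big)$. Call $\omega=(\Lambda,p)$ \define{regular} if $\Lambda$ is irrational and $\Lambda+(p,0)$ avoids $\partial S\times\R$. This holds $\nu$-almost everywhere.

\begin{lemma}\label{lem_limit}
Suppose that $\alpha_{(n)}\in Q_n$ and that $\omega(\alpha_{(n)})$ tends to a regular $\omega=(\Lambda,p)$. Then $D_n(\alpha_{(n)})\to D(\omega)$. If $U_t\Lambda$ is irrational, then also $\omega(\alpha_{(n)}^t)\to W_t\omega$.
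\end{lemma}
\begin{proof}
In the coordinates~\eqref{eq_coordinates} of $\alpha=\alpha_{(n)}$, the slope $\alpha^t$ orders the cells by $v+t\cdot u$. For $|t|_\infty\leq\tau$, we have $|t\cdot u|\leq\tau\big(1+|v|/(d!\,n)\big)$ on $O_\alpha$. So only cells with $|v|\leq C(\tau,\omega)$ are involved in passing from $\lambda_n(\alpha)$ to $\lambda_n(\alpha^t)$ and its pivot. By regularity, these finitely many cells converge to the corresponding points of $\Gamma(\omega)$. This gives the second assertion, since $\Lambda(\alpha^t)$ is the image of $U_t\Lambda(\alpha)$ by a diagonal matrix tending to the identity.

It also shows that, within any fixed cube, the convex set $\{t:\alpha^t\in C_{\lambda_n(\alpha)}\}$ is defined by finitely many inequalities which converge to those of $C(\omega)$. Take a cube containing the closure of $C(\omega)$ in its interior. By convexity, the whole set eventually lies in this cube, and its volume tends to $\vol C(\omega)$. On the cube we have $d^\times\alpha^t=(1+o(1))(d!\,n)^{-m}dt$, which gives the first assertion.
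\end{proof}

\subsection{Invariant densities}
Let $\mu_Y$ be the law of the grid $\Lambda+z$, where $\Lambda$ has law $\mu_X$ and $z$ is uniform in $\R^d/\Lambda$. By Siegel's formula, the number $k$ of points of this grid in a set $Z$ satisfies
\begin{equation}\label{eq_moments}
\int k\,d\mu_Y=\vol Z,\qquad\text{and}\qquad\int k(k-1)\,d\mu_Y=(\vol Z)^2.
\end{equation}

\begin{proposition}\label{prop_ergodic}
Let $\mu$ be a probability measure on $\Omega$ that is absolutely continuous with respect to $\nu$, invariant under every $W_t$, and has marginal $\mu_X$ on $X$. Then $\mu=\nu$.
\end{proposition}
\begin{proof}
We work modulo $\nu$-null sets, and in this proof probabilities refer to $\nu$. It suffices to show that a set $E$ invariant under every $W_t$ is invariant under $T$. Indeed, the fiber of $E$ over $\Lambda$ is then stable, within $S$, under a dense group of translations. By Lebesgue's density theorem, this fiber is null or conull. Applying this to the level sets of $d\mu/d\nu$, we see that this density depends only on $\Lambda$. It is therefore $1$.

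Put $F:=E\setminus T^{-1}E$. This set is invariant under every $W_t$, and if $\omega\in F$ then neither $T\omega$ nor $T^{-1}\omega$ is in $F$. We will prove that, almost surely,
\begin{equation}\label{eq_neighbor}
\one_F(\omega)=\one_F(T\omega)\qquad\text{or}\qquad\one_F(\omega)=\one_F(T^{-1}\omega).
\end{equation}
It follows that $F$ is null, and hence that $E$ is invariant under $T$.

Let $\delta=\epsilon e_1$ with $\epsilon\to0$, and write $\sigma(\Lambda,p):=(\Lambda,p+\delta)$. Let $\ell_t$ be the affine function of gradient $-t$ whose graph contains the last point of $L_t$. The function $\chi_t:=\one_{v\leq\ell_t(u)}-\one_{v\leq0}$ has sum $0$ over $\Gamma(\omega)$. Set
$$J_t:=\sum_{(u,v)\in\Lambda+(p,0)}\chi_t(u,v)\,\big(\one_{S-\delta}(u)-\one_S(u)\big).$$
This is the sum of $\chi_t$ over the points above $S-\delta$. Hence $\sigma W_t\omega=T^{J_t}W_t\sigma\omega$ whenever $p$ and $p_t$ lie in $S-\delta$. Translations are continuous in $L^1$, and $W_t$ preserves $\nu$. So, with probability $1-o(1)$ for each $t$, uniformly in $t$, the points $p$ and $p_t$ do lie in $S-\delta$ and
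$$\one_F(\sigma W_t\omega)=\one_F(\omega),\qquad\one_F(T^{\pm1}W_t\sigma\omega)=\one_F(T^{\pm1}\sigma\omega)=\one_F(T^{\pm1}\omega).$$
On this event, $J_t=\pm1$ implies~\eqref{eq_neighbor}. We therefore look for a bounded number of times $t$, one of which is likely to have $J_t=\pm1$.

Let $\bar u$ be the centroid of $S$. Let $Z(\tau)$ be the set of $(u,v)$ with $u$ in the symmetric difference of $S$ and $S-\delta$, and with $v$ between $0$ and $-\tau(u_1-\bar u_1)$. These sets increase with $\tau$. Their volume is proportional to $\tau$, and is $\asymp\epsilon\tau$. Fix a large integer $K$, and choose $\tau_l$ so that $\vol Z(\tau_l)=l/K^2$, for $0\leq l\leq K^3$. By~\eqref{eq_moments}, a $\mu_Y$-random grid misses $Z(\tau_{K^3})$ with probability at most $1/K$. It has two points in one of the shells $Z(\tau_l)\setminus Z(\tau_{l-1})$ with probability at most $1/K$. Outside these events, some $Z(\tau_l)$ contains exactly one of its points.

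Now consider the grid $Y:=\Lambda+(p,-r)$, with $r$ uniform in $[0,1]$. The density of its law with respect to $\mu_Y$ is $m!$ times its number of points in $S\times[-1,0]$. By~\eqref{eq_moments} and Cauchy--Schwarz, an event of $\mu_Y$-measure $\gamma$ has probability $O(\gamma^{1/2})$ for $Y$.

Let $t=\tau_le_1$ with $l\geq1$, so that $\tau_l\asymp_K1/\epsilon$. For almost every $\omega$, the vanishing of the sum of $\chi_t$ and~\eqref{eq_tall} give $|\ell_t|\ll\tau_l$ on $S$, once $\epsilon$ is small. Lemma~\ref{lem_count} and~\eqref{eq_tall} then give $\int_S\ell_t=o(\tau_l)$. Thus
$$\ell_t(u)=-\tau_l(u_1-\bar u_1)+o(\tau_l).$$
So, with probability $1-o(1)$, the region in which $J_t$ counts points of $Y$ differs from $Z(\tau_l)$ only within a nonrandom set of volume $o(1)$. With probability $1-o(1)$, the grid $Y$ misses that set. Then $J_t$ is a sum of signs $\pm1$, one for each point of $Y\cap Z(\tau_l)$. Hence~\eqref{eq_neighbor} fails with probability $O(K^{-1/2})+o(1)$. Let $\epsilon\to0$, and then $K\to\infty$.
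\end{proof}

\subsection*{Note}
Absolute continuity is really needed. When $d=2$, central symmetry gives $W_t(\Lambda,\frac12)=(U_t\Lambda,\frac12)$, so there is an invariant measure supported on $X\times\{\frac12\}$. The next two sections rule out singular limits.

\section{Smoothed levels}\label{sec_smooth}
We approximate $\beta(\alpha)$ by a function whose gradient can be computed. Choose a smooth function $\psi$, supported in $[-1,1]$, such that
$$\sum_{y\in\Z}\psi(r-y)=1,\qquad\text{and}\qquad\int r^l\psi(r)\,dr=0\quad(1\leq l\leq d).$$
One may take $\psi=\one_{[-1/2,1/2]}*\psi_1$, for a smooth $\psi_1$ supported in $[-\frac12,\frac12]$ with suitable moments. Convolving in $\beta$, we set
$$G(\alpha,\beta):=\big(N(\alpha,\cdot)*\psi\big)(\beta)=\sum_{x\in\N^m}g(\beta-\alpha\cdot x),$$
where $g$ is the convolution of $\psi$ with $(\lfloor r\rfloor+1)_+$. Then $g$ is smooth, vanishes for $r\leq-1$, and equals $r+\frac12$ for $r\geq0$.

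The deterministic estimates of this section hold uniformly for $\alpha\in\prod_i[A_i,3A_i]$. For $\beta\leq3s_0$, only $O(M/s_1)$ points $x$ satisfy $-1\leq\beta-\alpha\cdot x\leq0$. Hence $\partial_\beta G=O(M)$ in this range, and $\partial_\beta G\asymp M$ for $s_0/2\leq\beta\leq3s_0$. By~\eqref{eq_volume}, the equation $G(\alpha,\beta)=n$ has a unique solution $\beta^\circ(\alpha)$ in the latter range, and $\beta^\circ=s_0(1+O(1/s_m))$. We call it the \define{smoothed level}. Its gradient is a weighted centroid, so comparison with integrals gives
\begin{equation}\label{eq_gradient}
\partial_i\beta^\circ=\frac{\sum_xx_i\,g'(\beta^\circ-\alpha\cdot x)}{\sum_xg'(\beta^\circ-\alpha\cdot x)}=\frac{s_i}d\big(1+O(1/s_m)\big).
\end{equation}
Put $w:=(\log n)^{d+3}/M(A)$.

\begin{lemma}\label{lem_smooth}
Outside a subset of $Q$ of probability $o(1)$, we have $\beta(\alpha)-\beta^\circ(\alpha)=o(w)$ uniformly.
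\end{lemma}
\begin{proof}
Since $N(\alpha,\beta(\alpha))=n$ and $\partial_\beta G\asymp M$, Markov's inequality reduces the lemma to
\begin{equation}\label{eq_discrepancy}
\E\sup_{0\leq\beta\leq2s_0}|N(\alpha,\beta)-G(\alpha,\beta)|\ll(\log n)^{d+1}.
\end{equation}
Take a smooth $\phi\geq0$ of integral $1$, supported in $[0,1]$, and let $N_1$ be the convolution of $N$ with $n\phi(nr)$. Then $N_1(\beta)\leq N(\beta)\leq N_1(\beta+1/n)$, while $G(\beta+1/n)-G(\beta)=O(1)$. It is thus enough to bound $N_1-G$ for $\beta\leq3s_0$. Let $\Phi$ and $\Psi$ be the two-sided Laplace transforms of $\phi$ and $\psi$. Laplace inversion gives
$$N_1(\alpha,\beta)-G(\alpha,\beta)=\frac1{2\pi i}\int_{\operatorname{Re}z=1/s_0(A)}\frac{e^{\beta z}\,\big(\Phi(z/n)-\Psi(z)\big)}{z\,(1-e^{-z})\prod_{l=1}^m(1-e^{-\alpha_lz})}\,dz.$$
On this line $|e^{\beta z}|\ll1$, and $\operatorname{Re}(\alpha_lz)\asymp1/s_l$. We also have
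$$\frac1{|1-e^{-\alpha_lz}|}\ll s_l,\qquad\text{and}\qquad\E\frac1{|1-e^{-\alpha_lz}|}\ll\log n+\frac1{A_l|z|}.$$
For the second bound, if $A_l|z|\leq1$ then $|1-e^{-\alpha_lz}|\asymp A_l|z|$. Otherwise $\operatorname{Im}(\alpha_lz)$ ranges over an interval of length at least $1/2$, and the mean is $O(\log s_l)$. Recall that the $\alpha_l$ are independent.

For $|z|\geq1$, we have $\Phi(z/n)-\Psi(z)\ll(1+|z|/n)^{-1}$. The integral of $|1-e^{-z}|^{-1}$ over a period is $O(\log n)$. So this range contributes $O((\log n)^{m+2})$ to the mean. For $|z|\leq1$, we have $\Phi(z/n)-\Psi(z)\ll|z|/n+|z|^{d+1}$. By the first bound above, the first term contributes $O\big((M/n)\log n\big)$. By the second bound, the second term contributes $O((\log n)^m)$. This proves~\eqref{eq_discrepancy}.
\end{proof}

In the direction of the shortest side, we need~\eqref{eq_gradient} with an absolute error $o(1)$.

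\begin{lemma}\label{lem_centroid}
If $m\geq2$, then $\partial_m\beta^\circ=s_m/d-\frac12+o(1)$.
\end{lemma}
\begin{proof}
Put $\sigma:=\beta^\circ/\alpha_m$ and $M':=\prod_{i<m}(\beta^\circ/\alpha_i)$. Only the slices $x_m=l$ with $0\leq l\leq\sigma+1$ contribute to our sums. Apply~\eqref{eq_volume} in lower dimensions. The sums of $g'(\beta^\circ-\alpha\cdot x)$ and of $g(\beta^\circ-\alpha\cdot x)$ over such a slice are, respectively,
$$\frac{M'}{(m-1)!}\Big((1-l/\sigma)_+^{m-1}+O(1/s_{m-1})\Big),\qquad\text{and}\qquad\frac{\beta^\circ M'}{m!}\Big((1-l/\sigma)_+^m+O(1/s_{m-1})\Big).$$
Admissibility gives $1/s_{m-1}=o(1/\sigma)$. For $r\geq1$, the trapezoidal rule gives
$$Z_r:=\sum_{l\geq0}(\sigma-l)_+^r=\frac{\sigma^{r+1}}{r+1}+\frac{\sigma^r}2+O(\sigma^{r-1}).$$
From the first slice sum and~\eqref{eq_gradient}, we obtain
$$\sigma-\partial_m\beta^\circ=\frac{Z_m}{Z_{m-1}}+o(1)=\frac{m\sigma}d+\frac m{2d}+o(1).$$
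From the second, we obtain $n=G(\alpha,\beta^\circ)=n\,(\sigma/s_m)^d\big(1+\frac d{2\sigma}+o(1/\sigma)\big)$. Hence $\sigma=s_m-\frac12+o(1)$, and the lemma follows.
\end{proof}

\section{Pairs of pivots}\label{sec_pairs}
Adding a small integer vector to $\alpha$ hardly changes the lattice $\Lambda(\alpha)$. We show that it nonetheless moves the pivot, so that the two pivots are seldom close.

Choose $\rho\in\{n^{-\eta/2},n^{-\eta/3}\}$. When $m=1$, put $H:=s_1(A)\geq n^\eta$, and make this choice so that
\begin{equation}\label{eq_nonresonant}
n^{\eta/20}H^r\leq n\rho\leq n^{-\eta/20}H^{r+1}\qquad\text{for some integer }r.
\end{equation}
This is possible, since the two values of $n\rho$ have ratio $n^{\eta/6}$ and so cannot both lie within a factor $n^{\eta/20}$ of a power of $H$. Note that $1\leq r\leq1/\eta$. Set $k:=\lceil\rho A_m\rceil\asymp\rho A_m$. For a fixed integer $j\geq1$, we write
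$$\alpha':=\alpha+jk\,e_m.$$
The sides of $\alpha$ and $\alpha'$ agree up to factors $1+O_j(\rho)$. Observe that $1/s_m=o(\rho)$ and $\rho=o(\delta_*)$.

\begin{proposition}\label{prop_pairs}
Fix $R\geq1$ and $0<\varepsilon\leq1/3$. There are sets $\mathcal G\subseteq Q$, with $\Pr(\alpha\notin\mathcal G)\ll1/R$, such that for every fixed $j\geq1$
$$\limsup_{n\to\infty}\ \Pr\big(\alpha\in\mathcal G\ \text{and}\ |p(\alpha')-p(\alpha)|_\infty\leq\varepsilon\big)\ll R\,\varepsilon^m.$$
The implied constants do not depend on $R$, $\varepsilon$ or $j$.
\end{proposition}

The proof takes up the next two subsections. For $a\in\Z^m$, put
$$\|a\|:=\max_i\frac{|a_i|}{s_i(A)},\qquad\Delta_a(\alpha):=\beta(\alpha')-\beta(\alpha)-\alpha\cdot a,\qquad f(\alpha):=\beta^\circ(\alpha')-\beta^\circ(\alpha).$$
Let $(x,y)$ and $(x',y')$ be the pivots of $\alpha$ and $\alpha'$, and call $a=x'-x$ their \define{offset}. Then $\Delta_a(\alpha)=jkx'_m+y'-y$ is an integer. If $|p(\alpha')-p(\alpha)|_\infty\leq\varepsilon$, then $\|a\|\leq3\varepsilon$ for large $n$. So we need only bound the probability that $\Delta_a(\alpha)\in\Z$ for some $a$ with $\|a\|\leq3\varepsilon$. We discard once and for all the slopes for which $\alpha'\notin Q$, or for which $\alpha$ or $\alpha'$ is exceptional in Lemma~\ref{lem_smooth}. They have probability $o(1)$. For the remaining slopes,
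\begin{equation}\label{eq_approx}
\Delta_a(\alpha)=f(\alpha)-\alpha\cdot a+o(w).
\end{equation}

\subsection{Short offsets}
In this subsection, implied constants may also depend on $j$.

\begin{lemma}\label{lem_short}
With probability $1-o(1)$, no $a$ with $\|a\|\leq\delta_*$ satisfies $\Delta_a(\alpha)\in\Z$.
\end{lemma}
\begin{proof}[Proof for $m\geq2$]
By Lemma~\ref{lem_centroid}, $\partial_mf=q+o(1)$, where $q(\alpha):=(s_m(\alpha')-s_m(\alpha))/d$. Fix $\alpha_1,\ldots,\alpha_{m-1}$. Then $s_m$ is proportional to $\alpha_m^{-m/d}$. Hence $q$ is monotone in $\alpha_m$, with derivative $\asymp\rho s_m/A_m$. Since $\rho s_m\to\infty$, for any fixed $\gamma>0$ we have $\Pr(\dist(q,\Z)<\gamma)\ll\gamma+o(1)$.

Fix $a$. For each $l\geq0$, the condition $2^l\gamma\leq|q-a_m|\leq2^{l+1}\gamma$ defines at most two intervals of values of $\alpha_m$. On such an interval, of length $L$ say, the derivative of $f-\alpha\cdot a$ has constant sign and size $\asymp2^l\gamma$. So the part of it where $\dist(f-\alpha\cdot a,\Z)\leq w$ has length $O\big(w(L+2^{-l}/\gamma)\big)$. Summing over the intervals and dividing by $A_m$, we get for large $n$
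$$\Pr\big(\dist(q,\Z)\geq\gamma\ \text{and}\ \dist(f-\alpha\cdot a,\Z)\leq w\big)\ll w.$$
There are $O(\delta_*^mM)$ vectors $a$ to consider, and $\delta_*^mMw\to0$. We conclude by~\eqref{eq_approx}, letting $\gamma\to0$.
\end{proof}

\begin{proof}[Proof for $m=1$]
Here $M\asymp H$, and $G(\alpha,\beta)=\sum_{x\geq0}(\beta+\frac12-\alpha x)_++O(1)$. This sum is the maximum over $h$ of $h(\beta+\frac12)-\alpha\binom h2$. Therefore
$$\beta^\circ(\alpha)=\min_{h\geq1}\Big(\frac nh+\frac{\alpha(h-1)}2\Big)-\frac12+O(1/H).$$
A given $h$ attains the minimum when $\frac{2n}{h(h+1)}\leq\alpha\leq\frac{2n}{h(h-1)}$. So the minimizer $h=h(\alpha)$ equals $\sqrt{2n/\alpha}+O(1)\asymp H$, and each of its values has probability $O(1/H)$. Put $J:=h(\alpha)-h(\alpha')\asymp\rho H$. If $\Delta_a(\alpha)\in\Z$, then by~\eqref{eq_approx} the number
\begin{equation}\label{eq_plane}
\frac n{h-J}-\frac nh+\frac{jk(h-J-1)}2-\alpha\Big(a+\frac J2\Big)
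\end{equation}
is within $w$ of an integer.

The interval $Q$ splits into $O(H)$ intervals on which $h$ and $J$ are constant. On one of length $L$, and for $a\neq-J/2$, the above condition holds on a set of length $O\big(w(L+|a+J/2|^{-1})\big)$. Summing over $|a|\leq\delta_*H$ and over the intervals, we get a probability
$$\ll wH\Big(\delta_*+\frac{\log n}{A_1}\Big)=o(1).$$

There remains $a=-J/2$. Doubling~\eqref{eq_plane} then shows that
\begin{equation}\label{eq_bad}
\dist(\varphi_J(h),\Z)\leq2w,\qquad\text{where}\qquad\varphi_J(z):=\frac{2n}{z-J}-\frac{2n}z.
\end{equation}
With $r$ as in~\eqref{eq_nonresonant}, we have $|\varphi_J^{(r)}|\asymp n\rho/H^{r+1}$ in our range. This quantity tends to $0$, and its ratio to $w$ tends to infinity. Fix $K$, and suppose that~\eqref{eq_bad} holds, with the same $J$, for $r+1$ integers $h_0<\cdots<h_r$ in a block of $K$ consecutive values. Multiply the divided difference of $\varphi_J$ at these points by $\prod_{i<l}(h_l-h_i)$. The result is a combination of the $\varphi_J(h_i)$ with integer coefficients $O_K(1)$, so it is within $O_K(w)$ of an integer. By the mean value theorem, its absolute value is also $\asymp_Kn\rho/H^{r+1}$. For large $n$, this is a contradiction.

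As $h$ runs through a block, $J$ varies by $O(1+\rho K)=O(1)$. So only $O(1)$ values of $h$ in each block can occur in~\eqref{eq_bad}. The remaining probability is thus $O(1/K)$, and $K$ is arbitrary.
\end{proof}

\subsection{Long offsets}
Let $\theta>0$ be a small constant depending only on $d$, to be chosen below. For $l\geq0$, set
$$\delta_l:=3\varepsilon\,2^{-l},\qquad\text{and}\qquad\tau_l:=R\,2^{l/2}/\delta_l.$$
Let $\mathcal G$ be the set of $\alpha\in Q$ such that $\Lambda(\alpha)+\theta B_\xi(\delta_l,\tau_l)=\R^d$, for all the forms $\xi$ and all $l$ with $\delta_l\geq\delta_*$. Lemma~\ref{lem_cover} gives $\Pr(\alpha\notin\mathcal G)\ll\sum_l2^{-l/2}/R\ll1/R$.

Consider $a$ with $\delta_*<\|a\|\leq3\varepsilon$. Choose $l$ and $i$ such that
$$\delta_{l+1}<\|a\|=|a_i|/s_i(A)\leq\delta_l.$$
The next lemma says that two levels with this offset drift apart as $\alpha_i$ varies.

\begin{lemma}\label{lem_long}
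Let $n$ be large. Let $\alpha\in\mathcal G$ and $\tilde\alpha=\alpha+he_i\in Q$ be generic, with $|h|\leq1$. If $\Delta_a(\alpha)$ and $\Delta_a(\tilde\alpha)$ are the same integer $\Delta$, then $Ms_i|h|<\tau_l$.
\end{lemma}
\begin{proof}
We use the coordinates~\eqref{eq_coordinates} of $\alpha$, in which $\Z^d$ is the grid $Y=\Lambda(\alpha)+(p(\alpha),0)$. Put $t:=Ms_ih$, and suppose that $|t|\geq\tau_l$. The half-space $\tilde\alpha\cdot x+y\leq\beta(\tilde\alpha)$ becomes $v\leq\ell(u)$, where
$$\ell(u):=M\big(\beta(\tilde\alpha)-\beta(\alpha)\big)-tu_i.$$
The cells of $\lambda_n(\alpha)$ and $\lambda_n(\tilde\alpha)$ have $x_i\ll s_i$, so $|\beta(\tilde\alpha)-\beta(\alpha)|\ll s_i|h|$. Hence $|\ell(u)|\ll|t|$ for bounded $u$. Let $\chi:=\one_{v\leq\ell(u)}-\one_{v\leq0}$. Both corner cuts have size $n$, so $\chi$ has sum $0$ over $Y\cap O_\alpha$.

Now consider the slopes $\alpha'$ and $\tilde\alpha'$, and the bijection of $\Z^d$ given by
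$$(x',y')\longmapsto(x,y):=(x'-a,\ y'+jkx'_m-\Delta).$$
The hypothesis on $\Delta$ gives
$$\alpha'\cdot x'+y'-\beta(\alpha')=\alpha\cdot x+y-\beta(\alpha),\qquad\tilde\alpha'\cdot x'+y'-\beta(\tilde\alpha')=\tilde\alpha\cdot x+y-\beta(\tilde\alpha).$$
So $\chi$ also has sum $0$ over $Y\cap O'$, where $O'$ is the image of the orthant $x',y'\geq0$. With $\delta:=(a_1/s_1,\ldots,a_m/s_m)$, this image is
$$O'=\Big\{(u,v)\ :\ u+\delta\geq0,\quad\sum_r\frac{\alpha'_r}{\alpha_r}(u+\delta)_r\leq\frac{\beta(\alpha')}{s_0}+\frac v{d!\,n}\Big\}.$$
Subtracting, we find that $\chi\cdot(\one_{O_\alpha}-\one_{O'})$ has sum $0$ over $Y$.

On the support of this function, $u$ is bounded and $|v|\ll|t|$. Moreover $|t|/n\ll1/\alpha_i=o(\rho)$. In this range, the facets of $O_\alpha$ and $O'$ are therefore within $O_j(\rho)=o(\delta_l)$ of those of $S\times\R$ and $(S-\delta)\times\R$. The integral of our function is thus
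$$\int_S\ell-\int_{S-\delta}\ell+o(\delta_l|t|)=-\frac{t\,a_i}{m!\,s_i}+o(\delta_l|t|),$$
and here $|a_i|/s_i\geq\delta_l/4$.

On the other hand, $|\delta|_\infty\leq2\delta_l$, so the support lies within $O(\delta_l)$ of $\partial S\times\R$. Split it according to the sign of the function and to the first facet that is this close. We get $O(1)$ pieces. Each is a Boolean combination of $O(1)$ half-spaces, and lies in a translate of $CB_\xi(\delta_l,|t|)$ for some $\xi$, with $C=C(d)$. Since $\alpha\in\mathcal G$ and $|t|\geq\tau_l$, Lemma~\ref{lem_count} applies to each piece. It shows that the sum and the integral differ by $O_d(\theta\,\delta_l|t|)$. For $\theta$ small enough, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_pairs}]
Lemma~\ref{lem_short} disposes of the offsets with $\|a\|\leq\delta_*$. Let $a$, $l$ and $i$ be as above, and consider a unit segment of $Q$ parallel to $e_i$. By~\eqref{eq_gradient}, we have $\partial_if=O_j(\rho s_i)=o(|a_i|)$. By~\eqref{eq_approx}, the function $\Delta_a$ therefore takes $O(|a_i|)$ integer values at the slopes of this segment that were not discarded. By Lemma~\ref{lem_long}, the slopes in $\mathcal G$ giving any one of these values form a set of diameter
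$$\ll\frac{\tau_l}{Ms_i}\ll\frac{R\,2^{l/2}}{M\,|a_i|}.$$
So $a$ contributes a probability $O(R\,2^{l/2}/M)$. There are $O(\delta_l^mM)$ vectors $a$ for each $l$, and $\sum_lR\,2^{l/2}\delta_l^m\ll R\,\varepsilon^m$.
\end{proof}

\subsection{Equidistribution}
We can now identify the limiting law of the pivot.

\begin{proposition}\label{prop_equi}
The law of $\omega(\alpha)$ converges weakly to $\nu$, and $\E D_n\to\vartheta_d<\infty$.
\end{proposition}
\begin{proof}
These laws are tight, by Lemma~\ref{lem_lattice}, and any subsequential limit $\mu$ has marginal $\mu_X$. We first show that $\mu$ is absolutely continuous.

Let $\varphi:\Omega\to[0,1]$ be continuous with compact support. Fix $R$ and $\varepsilon$, and put $K:=\lceil\varepsilon^{-m}\rceil$. For $0\leq j<K$, consider $\alpha^{(j)}:=\alpha+jke_m$. Its law is within $o(1)$ of that of $\alpha$ in total variation. Also, $\Lambda(\alpha^{(j)})$ is the image of $\Lambda(\alpha)$ by a diagonal matrix tending to the identity. Tile $\R^m$ by cubes of side $\varepsilon$. For each cube $I$ that meets $S$, set
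$$\varphi_I(\Lambda):=\sup_{p\in I\cap S}\varphi(\Lambda,p),\qquad\pi_I:=\frac1K\,\#\{j\ :\ \alpha^{(j)}\in\mathcal G,\ p(\alpha^{(j)})\in I\}.$$
Proposition~\ref{prop_pairs}, applied to each pair of distinct indices, gives $\limsup\E\sum_I\pi_I^2\ll1/K+R\varepsilon^m\ll R\varepsilon^m$. Averaging over $j$, we also have
$$\E\,\varphi(\omega(\alpha))\leq O(1/R)+\E\sum_I\varphi_I(\Lambda(\alpha))\,\pi_I+o(1).$$
By Cauchy--Schwarz and Lemma~\ref{lem_lattice}, it follows that
$$\int\varphi\,d\mu\ll\frac1R+R^{1/2}\Big(\int_X\sum_I\varepsilon^m\varphi_I^2\,d\mu_X\Big)^{1/2}.$$
Letting $\varepsilon\to0$, we get $\int\varphi\,d\mu\ll1/R+R^{1/2}\|\varphi\|_{L^2(\nu)}$. So a compact $\nu$-null set has $\mu$-measure $O(1/R)$ for every $R$, and $\mu$ is absolutely continuous.

In particular, $\mu$-almost every $\omega$ is regular. By Skorokhod's theorem, we may couple the random slopes so that $\omega(\alpha)$ converges almost surely, along our subsequence, to a point $\omega$ of law $\mu$. For fixed $t$, Lemma~\ref{lem_limit} gives $\omega(\alpha^t)\to W_t\omega$ almost surely. The laws of $\alpha^t$ and $\alpha$ differ by $o(1)$ in total variation, so $\mu$ is invariant under $W_t$. Proposition~\ref{prop_ergodic} now gives $\mu=\nu$.

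Finally, $\lambda_n(\alpha)$ is full for $\alpha\in Q$, so $D_n$ is bounded there by Lemma~\ref{lem_chamber}. Since $D_n(\alpha)\to D(\omega)$ almost surely, bounded convergence gives the last assertion.
\end{proof}

\section{Counting corner cuts}\label{sec_count}
\subsection{General formula}
Recall from~\eqref{eq_theta} that $\vartheta_d$ is the mean inverse volume of the chamber of a random windmill.

\begin{theorem}\label{thm_main}
For every $d\geq2$, the number of corner cuts of size $n$ in $\N^d$ satisfies
$$c_d(n)\sim\kappa_d\,(n\log n)^{d-1},\qquad\text{where}\qquad\kappa_d:=d^2\,(d!)^{d-2}\,\vartheta_d\in(0,\infty).$$
\end{theorem}
\begin{proof}
Fix $\eta$. Proposition~\ref{prop_equi} holds for every sequence of admissible boxes. So the mean of $D_n$ over an admissible box tends to $\vartheta_d$, uniformly in the box. By symmetry, the same is true for the images of these boxes under the $d!$ permutations of the axes. All these sets have disjoint interiors, and they lie in the domain of the integral~\eqref{eq_integral}.

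Together they cover the slopes for which all sides, and all ratios of a longer side to a shorter one, exceed a constant times $n^\eta$. By Lemma~\ref{lem_chamber}, the rest of the domain has measure $O_d(\eta(\log n)^m)$ for large $n$, and $D_n=O_d(1)$ on it. Moreover $c_{d-1}(n)=O((n\log n)^{m-1})$. With~\eqref{eq_region}, we obtain
$$\frac{c_d(n)}{(n\log n)^m}=(d!)^m\,\frac d{m!}\,\vartheta_d+O_d(\eta)+o(1).$$
Let $\eta\to0$, and note that $d/m!=d^2/d!$.
\end{proof}

The \define{corner cut polyhedron} is the convex hull of the sums of $n$ distinct elements of $\N^d$. By~\cite{OS}, its vertices are in bijection with the corner cuts of size $n$. They are also in bijection with the reduced Gr\"obner bases of the vanishing ideal of a generic configuration of $n$ points in affine $d$-space~\cite[Theorem 5.0]{OS}. We thus get the following.

\begin{corollary}
For fixed $d\geq2$, the number of vertices of the corner cut polyhedron, and the number of reduced Gr\"obner bases of the ideal of $n$ generic points in affine $d$-space, are asymptotic to $\kappa_d\,(n\log n)^{d-1}$.
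\end{corollary}

\subsection{Triangular partitions}
For $d=2$, the chambers of a windmill are intervals, and the constant can be evaluated.

\begin{corollary}\label{cor_plane}
The number of triangular partitions of $n$ is asymptotic to $\frac4{\pi^2}\,n\log n$.
\end{corollary}
\begin{proof}
As $\kappa_2=4\vartheta_2$, we must show that $\vartheta_2=1/\pi^2$. Let $V(\tau)$ be the number of times in $(0,\tau]$ at which the set $L_t$ changes. Each complete chamber contributes $1$ to $\int_0^\tau D(W_t\omega)\,dt$, so this integral equals $V(\tau)+O(1)$. Its mean is $\tau\vartheta_2$, since $W_t$ preserves $\nu$.

Here $S=[0,1]$. The order of $\Gamma(\omega)$ changes only when $v+tu=0$ for a primitive vector $(u,v)\in\Lambda$ with $0<u\leq1$. At such a time, the points lie in horizontal rows with spacing $u$, and the order within each row is reversed. Just before it, each row is ordered from right to left. So $L_t$ changes exactly when its last point is not the leftmost of its row, that is, when $p_t\geq u$ just before the change. Given $\Lambda$, the position $p_t$ is uniform in $[0,1]$, and this event has probability $1-u$. The time lies in $(0,\tau]$ when $-\tau u\leq v<0$. Siegel's formula for primitive vectors now gives
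$$\int V(\tau)\,d\nu=\frac1{\zeta(2)}\int_0^1\tau u\,(1-u)\,du=\frac\tau{\pi^2}.$$
Divide by $\tau$, and let $\tau\to\infty$.
\end{proof}

For $d\geq3$, we know $\kappa_d$ only through the integral~\eqref{eq_theta}, and it would be interesting to have a closed form. Our argument also gives no rate of convergence, because Proposition~\ref{prop_ergodic} is qualitative.

\end{document}
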